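# An Exact Form of Spectral Duality for Planar Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbf R^2$ be a bounded, simply connected Lipschitz domain, and let $\mathbf S_k$ be the on-shell S-matrix of its exterior, with Dirichlet condition. We prove that the product of the sines of the scattering phases, explicitly renormalized, converges at every energy. The limit is the modulus of the spectral determinant of $-\Delta_\Omega$, times a factor which never vanishes. We also prove that the zeros of the truncated secular determinant $\det(1-\mathbf S_k)$ converge to the Dirichlet spectrum, with multiplicities, and we find the leading term of the error. For smooth boundaries, the spectrum of $\mathbf S_k$ at one energy decides whether this energy is a Dirichlet eigenvalue.

This paper is concerned with the relation between the Dirichlet eigenvalues of a planar billiard $\Omega$ and the scattering of waves by its boundary $\Gamma$. Doron and Smilansky [DS] proposed to quantize the billiard through the secular equation $\det(1-\mathbf S_k)=0$. This equation cannot be read literally. The determinant vanishes identically, because $1-\mathbf S_k$ is compact, and Eckmann and Pillet [EP1] gave domains for which $\mathbf S_k$ never has the eigenvalue 1. They proved a weak form of the duality instead: $k_0^2$ is an $M$-fold eigenvalue if and only if exactly $M$ scattering phases tend to $\pi$ as $k\uparrow k_0$. This statement says nothing about $k=k_0$ or $k>k_0$. It does not justify the use of truncated S-matrices either, although these work well numerically [DEPSU].

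The one-sided criterion has since been extended to other boundary conditions, to three dimensions and, in part, to penetrable media [KL, LP]. Shterenberg [Sh] characterizes Neumann and Dirac eigenvalues at fixed energy by approximate null vectors of $1-\mathbf S_k$ whose traces on $\Gamma$ converge. Baur [Ba], building on work of Tang and Wang, has an exact counting formula in terms of the phases of a different unitary operator, a monodromy along $\Gamma$. To our knowledge, no exact version of the secular equation for the S-matrix of a general billiard has been proved. We give one here. Informally:

1. The renormalized product of the sines of all scattering phases is finite at each $k>0$. It vanishes exactly when $k^2$ is an eigenvalue, and the order of the zero is the multiplicity.
2. If $\mathbf S_k$ is truncated to angular momenta $|n|\le N$, the roots of the secular equation converge to the eigenvalues. None is lost and none is spurious.
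3. If $\Gamma$ is smooth, the eigenvalues of the single operator $\mathbf S_k$ show whether $k^2$ is an eigenvalue of the billiard. No knowledge of $\Omega$ is needed.

The idea is to write the incident waves as Vekua transforms [V] of harmonic polynomials. The truncated secular determinant then becomes a finite section of a fixed operator on $\Gamma$, whose regularized determinant can be computed. Several ingredients are known. The single layer formula for $\mathbf S_k$ is from [EP1], and the determinant $\zeta$ below is, up to a constant, that of [EP2]. Boundary determinants were split into interior and exterior factors in [THS]. Grunsky coefficients appear in the static problem in [CKL] and in Gram determinants in [JV]. The Vekua transform has been combined with Szegő and Faber polynomials in inverse scattering [ZZ, PL].

The results are stated in Sect.1, and Sect.2 contains the potential theory. In Sect.3 we identify the determinant of the Vekua transform with the spectral determinant. In Sect.4 we factorize the S-matrix, and in Sect.5 we compute the one trace which diverges. The Main Theorem is proved in Sect.6, and the other two theorems in Sect.7.

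## 1. The scattering phases and statement of the results

**Definition.** An *admissible domain* is a bounded Lipschitz domain $\Omega\subset\mathbf R^2=\mathbf C$ whose boundary $\Gamma$ is a Jordan curve. We put the origin in $\Omega$.

The standard domains of [EP1], which are piecewise $\mathcal C^2$ without cusps, are admissible up to translation. We write $\lambda_j$ for the eigenvalues of $-\Delta_\Omega$, repeated with multiplicity, and define the spectral determinant
$$D(\lambda)=\prod_j(1-\lambda/\lambda_j)\,e^{\lambda/\lambda_j}.$$

Let $v_n=J_{|n|}(kr)e^{in\varphi}$, $n\in\mathbf Z$. The exterior Dirichlet solution with incident wave $v_n$ equals, for large $r$,
$$v_n-i\sum_m(\mathbf T_k)_{mn}H^{(1)}_{|m|}(kr)e^{im\varphi}.$$
This defines $\mathbf T_k$ and $\mathbf S_k=1-2i\mathbf T_k$ on $\ell^2(\mathbf Z)$. Both are holomorphic on the set $\mathcal U\supset(0,\infty)$ obtained by removing the scattering resonances from $\{\operatorname{Re}k>0\}$. We write $\mathbf T_{k,N}$ and $\mathbf S_{k,N}$ for the truncations to $|m|,|n|\le N$.

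For $k>0$ the operator $\mathbf S_k$ is unitary, with eigenvalues $e^{-2i\vartheta_j(k)}$, $0\le\vartheta_j<\pi$. Let
$$s_1(k)\ge s_2(k)\ge\cdots$$
be the numbers $\sin\vartheta_j(k)$ in decreasing order. They are the singular values of $\mathbf T_k$.

**The normalization.** Let $\Psi(w)=cw+b_0+\sum_{j\ge1}b_jw^{-j}$ map $\{|w|>1\}$ conformally onto the exterior of $\Gamma$. Here $c>0$ is the capacity. Let $g_N$ be the $N\times N$ corner of the Grunsky matrix $g$ of $\Psi$ (see Sect.2). We set
$$\tau_n=\frac{\pi(kc/2)^{2n}}{n!\,(n-1)!},\qquad 
\mathcal N_N(k)=\pi\,\det(1-g_N^*g_N)\;N^{-|\Omega|k^2/\pi}\prod_{n=1}^N\tau_n^2 .\tag{1.1}$$

**The exterior factor.** Let $\mathbf A_k$ and $\mathbf A_0$ be the integral operators on $\Gamma$ with kernels
$$\frac i4H_0^{(1)}(k|x-y|)\qquad\text{and}\qquad\frac1{2\pi}\log\frac c{|x-y|}+\frac1{4\pi}.$$
We define $\zeta(k)=\det(\mathbf A_k\mathbf A_0^{-1})$ and $\zeta_{\rm out}(k)=\zeta(k)/D(k^2)$.

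**Main Theorem.** *Let $\Omega$ be admissible. Then $\zeta_{\rm out}$ is holomorphic and has no zeros in $\mathcal U$. There is a real constant $\beta$, independent of $k$, such that:*

1. *Locally uniformly for $k>0$,*
$$\lim_{N\to\infty}\frac{s_1(k)\cdots s_{2N+1}(k)}{\mathcal N_N(k)}=e^{(\beta+|b_0|^2/2)k^2}\left|\frac{D(k^2)}{\zeta_{\rm out}(k)}\right|.\tag{1.2}$$
2. *Locally uniformly for $k\in\mathcal U$,*
$$\lim_{N\to\infty}\frac{\det(1-\mathbf S_{k,N})}{(2i)^{2N+1}\,\mathcal N_N(k)}=e^{\beta k^2}\,\frac{D(k^2)}{\zeta_{\rm out}(k)}.\tag{1.3}$$

*In particular, $k_0^2$ is an $M$-fold eigenvalue of $-\Delta_\Omega$ if and only if these limits have a zero of order exactly $M$ at $k_0$.*

For the next statement, let $\mathcal P_N$ be the space of harmonic polynomials of degree at most $N$. If $\phi$ is an eigenfunction, let $u_\phi\in H^{1/2}(\Gamma)$ be its preimage under the Vekua transform of Sect.3. Let $\varepsilon_{N,1}^2\ge\dots\ge\varepsilon_{N,M}^2$ be the eigenvalues of the quadratic form
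$$\phi\mapsto\min_{p\in\mathcal P_N}\big(u_\phi-p,\ \mathbf A_0^{-1}(u_\phi-p)\big)_{L^2(\Gamma)}$$
on the eigenspace $\ker(-\Delta_\Omega-k_0^2)\subset L^2(\Omega)$. They tend to 0 as $N\to\infty$.

**Theorem 1.1.** *Let $\Omega$ be admissible. On a compact subset of $\mathcal U$ which contains none of the points $\sqrt{\lambda_j}$, the function $\det(1-\mathbf S_{k,N})$ has no zeros for large $N$. If $k_0^2$ is an $M$-fold eigenvalue, then exactly $M$ zeros $k_{N,i}$ converge to $k_0$, and they can be numbered so that*
$$k_{N,i}^2=k_0^2-\varepsilon_{N,i}^2+o(\varepsilon_{N,1}^2).\tag{1.4}$$

**Theorem 1.2.** *Let $\Omega$ be admissible with $\Gamma$ of class $\mathcal C^\infty$, and fix $k>0$. Then $kc/2=\lim_N(N!^2s_{2N})^{1/2N}$, so the spectrum of $\mathbf S_k$ determines the $\tau_n$. Moreover,*
$$\lim_{N\to\infty}\frac1{\log N}\log\frac{s_1\cdots s_{2N+1}}{\tau_1^2\cdots\tau_N^2}=
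\begin{cases}-|\Omega|k^2/\pi,& k^2\notin\sigma(-\Delta_\Omega),\\ -\infty,& k^2\in\sigma(-\Delta_\Omega).\end{cases}\tag{1.5}$$

**Remarks.**

1. The factorization on which the proofs rest also contains the one-sided theorem of [EP1]; see Corollary 4.3.
2. The geometry can be eliminated from (1.2). Write $\pi_N(\lambda)=(s_1\cdots s_{2N+1})(\sqrt\lambda)$ and $X(\lambda)=|D(\lambda)/\zeta_{\rm out}(\sqrt\lambda)|$. If $\lambda\pm h>0$ are not eigenvalues, then
$$\lim_{N\to\infty}\Big(1-\frac{h^2}{\lambda^2}\Big)^{N(N+1)}\frac{\pi_N(\lambda)^2}{\pi_N(\lambda+h)\,\pi_N(\lambda-h)}=\frac{X(\lambda)^2}{X(\lambda+h)X(\lambda-h)}.$$
3. We treat only the Dirichlet condition and simply connected planar domains. The constant $\beta$ is defined by the limit in Proposition 5.1. Theorem 1.2 does not give the multiplicity.

**Example 1. The unit disc.** Here $\mathbf T_k$ is diagonal, with entries $J_{|n|}(k)/iH^{(1)}_{|n|}(k)=\tau_{|n|}\big(1-k^2/(2|n|)+\mathcal O(n^{-2})\big)$. Their product displays the factor $N^{-k^2}$ of (1.1), and $D$ comes from the numerators.

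**Example 2. A sector with irrational angle.** By [EP1], the number 1 is never an eigenvalue of $\mathbf S_k$ for such a domain. Thus no single phase vanishes at an eigenvalue of the billiard. The renormalized product (1.2) vanishes at every one of them.

## 2. Potential theory in the Faber basis

**Notation.** Scalar products are antilinear in the first argument, and $(\cdot,\cdot)$ is the pairing on $\Gamma$. We write $\gamma$ for restriction to $\Gamma$, and $\mathfrak S_1,\mathfrak S_2$ for the trace and Hilbert–Schmidt classes. The projection of $\ell^2(\mathbf Z)$ onto $|n|\le N$ is $P_N$. We put $[n]=\max(1,|n|)$ and $\lambda=k^2$.

We use the following standard facts for Lipschitz boundaries [McL]. The operator $\mathbf A_0$ is a positive isomorphism $H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$, because the length $\sqrt e\,c$ in its logarithm exceeds the capacity. We let $\mathcal H$ be $H^{1/2}(\Gamma)$ with the scalar product
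$$\langle u,v\rangle=\frac1{4\pi}(u,\mathbf A_0^{-1}v).$$
If $k\in\mathcal U$ and $k^2\notin\sigma(-\Delta_\Omega)$, the jump relation gives
$$\mathbf A_k^{-1}=\Lambda_k^{\rm in}+\Lambda_k^{\rm out}.\tag{2.1}$$
These are the interior and the outgoing exterior Dirichlet-to-Neumann maps, and $\Lambda_k^{\rm out}$ is holomorphic on all of $\mathcal U$. For the same $k$, the addition theorem for $H_0^{(1)}$ gives
$$(\mathbf T_k)_{mn}=\frac14\int_\Gamma v_{-m}\,\mathbf A_k^{-1}v_n\,ds .\tag{2.2}$$

**Lemma 2.1.** *The map $k\mapsto\mathbf A_k\mathbf A_0^{-1}-1$ is holomorphic for $\operatorname{Re}k>0$, with values in $\mathfrak S_1(\mathcal H)$.*

**Proof.** Let $B\supset\overline\Omega$ be an open disc. The restriction $\gamma:H^2(B)\to\mathcal H$ factors as
$$H^2(B)\subset H^{7/4}(B)\to H^1(\Gamma)\subset H^{1/2}(\Gamma).$$
The two inclusions have singular values $\mathcal O(j^{-1/8})$ and $\mathcal O(j^{-1/2})$, so $\gamma\in\mathfrak S_2$. The difference $K$ of the two Green's functions satisfies $-\Delta K=\frac i4k^2H_0^{(1)}(k|x|)$. Hence convolution with $K$ maps $H^{-2}_{\rm comp}$ to $H^2_{\rm loc}$, holomorphically in $k$. Since $\mathbf A_k-\mathbf A_0=\gamma K\gamma^*$, the lemma follows. $\square$

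**Definition and properties of the Faber basis.** For $u\in\mathcal H$, let $\hat u(n)$ be the Fourier coefficients of $u\circ\Psi$ on the unit circle. The Faber polynomials [P] are given by $F_0=1$ and
$$\log\frac{\Psi(w)-z}{cw}=-\sum_{n\ge1}\frac{F_n(z)}{n}\,w^{-n}.\tag{2.3}$$
They satisfy $F_n(z)=(z/c)^n+\cdots$ and $F_n(\Psi(w))=w^n+\mathcal O(1/w)$. We put $f_n=F_n/\sqrt{[n]}$ and $f_{-n}=\bar f_n$ for $n\ge0$. The Grunsky matrix is $g_{ln}=\sqrt{l/n}\,\hat F_n(-l)$, for $l,n\ge1$.

**Lemma 2.2.** *One has $\langle f_n,u\rangle=\sqrt{[n]}\,\hat u(n)$. The map $\mathcal F:e_n\mapsto f_n$ is an isomorphism $\ell^2(\mathbf Z)\to\mathcal H$. The Gram determinant of $(f_n)_{|n|\le N}$ is $\det(1-g_N^*g_N)>0$.*

**Proof.** Let $\mu_n$ be the image of $e^{int}dt/2\pi$ under $\Psi$. Take the real part of (2.3) for $z\in\Omega$ and integrate over the circle. This gives $\mathbf A_0\mu_n=F_n/(4\pi[n])$ for $n\ge0$. The first claim follows, for $n<0$ by conjugation.

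The Dirichlet integral of the bounded exterior harmonic extension of $u$ is conformally invariant. Therefore $u\mapsto u\circ\Psi$ is an isomorphism onto $H^{1/2}$ of the circle, which says that $\mathcal F^*$ is an isomorphism. Finally, $\langle f_l,f_n\rangle=\delta_{ln}$ for $l,n\ge0$, and $\langle f_{-l},f_n\rangle=g_{ln}$ for $l,n\ge1$. $\square$

We regard $\mathcal P_N$ as the subspace $\operatorname{Ran}(\mathcal FP_N)$ of $\mathcal H$. The orthogonal projections $\Pi_N$ onto $\mathcal P_N$ tend strongly to 1.

**Regularized determinants.** If $B=1+X+Y$ with $X\in\mathfrak S_2$ and $Y\in\mathfrak S_1$, we define
$$\det(B;X)=\det{}_2(B)\,e^{\operatorname{tr}Y},$$
where $\det_2$ is the Carleman determinant [Si]. The identity
$$\det{}_2\big((1+X)(1+X')\big)=\det{}_2(1+X)\,\det{}_2(1+X')\,e^{-\operatorname{tr}XX'}\tag{2.4}$$
shows that $\det(BB';X+X')=\det(B;X)\det(B';X')$. Since $\det_2$ is continuous on $\mathfrak S_2$,
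$$\det\big(\Pi_NB|_{\mathcal P_N}\big)\,e^{-\operatorname{tr}\Pi_NX}\longrightarrow\det(B;X),\tag{2.5}$$
uniformly for $(X,Y)$ in compact subsets of $\mathfrak S_2\times\mathfrak S_1$. The determinant of a holomorphic family vanishes at a point to an order at least equal to the dimension of the kernel there.

**Strategy of proof.** We shall write $\mathbf T_k=\pi Z_{\bar k}^*\mathbf B_kZ_k$, where $Z_k$ is triangular in the Faber basis and $\mathbf B_k=1+\lambda(W+W^*)+\text{trace class}$. The regularized determinant of $\mathbf B_k$ is $D^2/\zeta$. The factors $Z_k$ produce the $\tau_n$ and the Grunsky determinant in (1.1). The trace of $\Pi_NW$ produces the power of $N$.

## 3. The determinant of the Vekua transform

Let $\mathcal A$ be the space of holomorphic functions in $H^1(\Omega)$, and let $(If)(z)=\int_0^zf$. By the Poincaré inequality, $I$ is bounded from $\mathcal A$ with the $L^2$ norm to $\mathcal A$. It is also bounded from $\mathcal A$ to $H^2(\Omega)\subset L^\infty(\Omega)$.

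Let $(\chi_i)$ be an orthonormal basis of $\mathcal A$ and $\kappa(z)=\sum_i|\chi_i(z)|^2$. The embedding $H^1\subset L^{16}$ and the mean value inequality give $\kappa(z)\le C\operatorname{dist}(z,\Gamma)^{-1/4}$. Hence $\kappa\in L^2(\Omega)$. In particular the inclusion $\mathcal A\subset L^2(\Omega)$ is Hilbert–Schmidt, and so is $I:\mathcal A\to\mathcal A$. The equation $If=\mu f$ forces $f=0$, so $I$ is quasinilpotent.

Let $\mathcal X=\mathcal A\otimes\bar{\mathcal A}$ be the Hilbert tensor product. Its elements are functions $F(z,z')$, holomorphic in $z$ and antiholomorphic in $z'$. We need three operators:

1. $\mathcal R=-\frac14I\otimes\bar I$. It is Hilbert–Schmidt and quasinilpotent on $\mathcal X$.
2. $(\rho F)(z)=F(z,z)$. Since $|\rho F|\le\kappa\|F\|$, this is bounded from $\mathcal X$ to $L^2(\Omega)$. It is injective by the identity theorem. Its range is dense, since it contains all polynomials in $z,\bar z$.
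3. $\iota u=f\otimes1+1\otimes\bar h$, where $f+\bar h$ is the harmonic extension of $u\in\mathcal H$, with $f,h\in\mathcal A$ and $h(0)=0$. This is bounded and injective, and $\rho\iota$ is the harmonic extension.

We have $-\Delta\rho\mathcal R=\rho$. Moreover $\rho\mathcal R:\mathcal X\to H^1(\Omega)$ is Hilbert–Schmidt, because
$$\sum_{i,j}\big\|I\chi_i\,\overline{I\chi_j}\big\|_{H^1}^2\le C\,\sup_z\sum_j|I\chi_j(z)|^2\;\sum_i\|I\chi_i\|_{H^1}^2<\infty .$$
Thus $Q=\gamma\rho\mathcal R:\mathcal X\to\mathcal H$ is Hilbert–Schmidt.

**Definition.** The *Vekua transform* and its boundary restriction are
$$\mathcal V_\lambda=\rho(1-\lambda\mathcal R)^{-1}\iota:\mathcal H\to H^1(\Omega),\qquad V_\lambda=\gamma\mathcal V_\lambda .$$

The map $\mathcal V_\lambda$ is injective and entire in $\lambda$, and $(-\Delta-\lambda)\mathcal V_\lambda=0$. With $W=Q\iota\in\mathfrak S_2$,
$$V_\lambda=1+\lambda Q(1-\lambda\mathcal R)^{-1}\iota=1+\lambda W+\lambda^2Q\mathcal R(1-\lambda\mathcal R)^{-1}\iota,\tag{3.1}$$
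and the last term is trace class. The operator $W$ commutes with complex conjugation, and $Wf=-\frac14\bar z\,If$ for $f\in\mathcal A$. Summing the Neumann series gives
$$v_n=\mathcal V_{k^2}Z_ke_n,\qquad Z_ke_n=\frac{(kz/2)^n}{n!},\quad Z_ke_{-n}=\frac{(k\bar z/2)^n}{n!}\quad(n\ge0).\tag{3.2}$$
The operator $Z_k:\ell^2(\mathbf Z)\to\mathcal H$ is bounded and has dense range.

**Proposition 3.1.** *For all $\lambda\in\mathbf C$ one has $\det(V_\lambda;\lambda W)=D(\lambda)$. Moreover, $\mathcal V_\lambda$ maps $\ker V_\lambda$ bijectively onto $\ker(-\Delta_\Omega-\lambda)$.*

**Proof.** Put $\widetilde G=\mathcal R-\iota Q\in\mathfrak S_2(\mathcal X)$. The function $\rho\widetilde GF$ lies in $H_0^1(\Omega)$, and $-\Delta\rho\widetilde GF=\rho F$. Therefore
$$\rho\,\widetilde G=(-\Delta_\Omega)^{-1}\rho .$$
It follows that $\rho$ intertwines the Riesz projections of these two compact operators at every non-zero point. Since $\rho$ is injective with dense range, it maps the corresponding spectral subspaces bijectively onto each other. The non-zero eigenvalues thus agree, with algebraic multiplicities, and $\det_2(1-\lambda\widetilde G)=D(\lambda)$.

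We now write
$$1-\lambda\widetilde G=(1+X)(1-\lambda\mathcal R),\qquad X=\lambda\,\iota Q(1-\lambda\mathcal R)^{-1},$$
and apply (2.4). Quasinilpotence gives $\det_2(1-\lambda\mathcal R)=1$. By cyclicity and (3.1), $\det_2(1+X)=\det_2V_\lambda$ and $\lambda\operatorname{tr}X\mathcal R=\operatorname{tr}(V_\lambda-1-\lambda W)$. This proves the first claim.

If $V_\lambda u=0$, then $\mathcal V_\lambda u$ is a Dirichlet eigenfunction or zero. Conversely, by the first paragraph, every eigenfunction is $\rho F$ with $(1-\lambda\widetilde G)F=0$. Then $(1-\lambda\mathcal R)F=\iota u$ with $u=-\lambda QF$, so that $\rho F=\mathcal V_\lambda u$. $\square$

## 4. The factorization of the S-matrix

We define
$$\mathbf B_k=V_{\bar\lambda}^*\,\mathbf A_0\mathbf A_k^{-1}\,V_\lambda .$$
By (2.2) and (3.2),
$$\mathbf T_k=\pi\,Z_{\bar k}^*\,\mathbf B_k\,Z_k.\tag{4.1}$$
The point of this representation is that $\mathbf B_k$, unlike $\mathbf A_k^{-1}$, has no poles at the eigenvalues.

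**Proposition 4.1.** *The function $\mathbf B_k-1-\lambda(W+W^*)$ extends holomorphically to $\mathcal U$, with values in $\mathfrak S_1$, and*
$$\det\big(\mathbf B_k;\lambda(W+W^*)\big)=D(\lambda)^2/\zeta(k).\tag{4.2}$$

**Proof.** Let $a_\lambda(\phi,\phi')=\int_\Omega(\nabla\bar\phi\cdot\nabla\phi'-\lambda\bar\phi\phi')$. By (2.1) and Green's formula,
$$4\pi\langle u,\mathbf B_kv\rangle=a_\lambda(\mathcal V_{\bar\lambda}u,\mathcal V_\lambda v)+(V_{\bar\lambda}u,\Lambda_k^{\rm out}V_\lambda v).\tag{4.3}$$
Hence $\mathbf B_k$ is holomorphic on $\mathcal U$ in operator norm. By Lemma 2.1, the analytic Fredholm theorem and (3.1), the difference $\mathbf B_k-1-\lambda(W+W^*)$ is meromorphic in $\mathfrak S_1$. Its polar parts must therefore vanish. Eq.(4.2) follows from Proposition 3.1 and multiplicativity. $\square$

**Lemma 4.2.** *Let $\lambda_0=k_0^2$ be an $M$-fold eigenvalue and $\mathcal K=\ker V_{\lambda_0}$. Then $\ker\mathbf B_{k_0}=\ker\mathbf B_{k_0}^*=\mathcal K$, and for $u,v\in\mathcal K$,*
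$$4\pi\,\partial_\lambda\langle u,\mathbf B_kv\rangle\big|_{\lambda_0}=(\mathcal V_{\lambda_0}u,\mathcal V_{\lambda_0}v)_{L^2(\Omega)}.\tag{4.4}$$
*At all other points of $\mathcal U$ the operator $\mathbf B_k$ is invertible. The function $\zeta_{\rm out}$ is holomorphic and has no zeros in $\mathcal U$.*

**Proof.** At $k_0$, the right side of (4.3) vanishes if $u$ or $v$ lies in $\mathcal K$. So $\mathcal K$, which has dimension $M$, lies in both kernels, and the determinant (4.2) vanishes to order at least $M$. By Green's representation formula, the normal derivatives of the eigenfunctions span an $M$-dimensional subspace of $\ker\mathbf A_{k_0}$. Thus $\zeta$ also vanishes to order at least $M$. The product of the two functions is $D^2$, so both orders equal $M$, and both kernels equal $\mathcal K$. At the points of $\mathcal U$ where $k^2$ is not an eigenvalue, $D\neq0$, and $\zeta\ne0$ by (2.1). This proves everything but (4.4).

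Write $\phi_u=\mathcal V_{\lambda_0}u$, and let a dot denote $\partial_\lambda$ at $\lambda_0$. The last term of (4.3) vanishes to second order. Since $(-\Delta-\lambda_0)\dot{\mathcal V}v=\phi_v$ and $\phi_u\in H^1_0$, we have
$$a_{\lambda_0}(\phi_u,\dot{\mathcal V}v)=a_{\lambda_0}(\dot{\mathcal V}u,\phi_v)=(\phi_u,\phi_v)_{L^2(\Omega)}.$$
The explicit dependence of $a_\lambda$ on $\lambda$ contributes $-(\phi_u,\phi_v)_{L^2(\Omega)}$. The three terms add up to (4.4). $\square$

The following is the theorem of [EP1]. We include it to show that it is contained in (4.1).

**Corollary 4.3.** *Let $k_0^2$ have multiplicity $M\ge0$. Exactly $M$ phases tend to $\pi$ as $k\uparrow k_0$, and none as $k\downarrow k_0$.*

**Proof.** For $0<\theta\le\pi$, put $H_k^\theta=\operatorname{Im}(e^{i\theta}\mathbf B_k)=\sin\theta+\text{compact}$. The eigenvalues of $\operatorname{Im}(e^{i\theta}\mathbf T_k)$ are $\sin(\theta-\vartheta_j)\sin\vartheta_j$, and $Z_k$ has dense range. So the number of phases in $(\theta,\pi)$ is the number of negative eigenvalues of $H^\theta_k$. In particular it is finite, and $H_k^\pi\ge0$.

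Choose $\theta'<\pi$ with $H_{k_0}^{\theta'}\ge0$. For $\theta'<\theta<\pi$, the operator $H^\theta_{k_0}$ is a positive combination of $H_{k_0}^{\theta'}$ and $H_{k_0}^\pi$. It is therefore non-negative, with kernel $\ker\mathbf B_{k_0}$. By (4.4) and first order perturbation theory, $H_k^\theta$ has $M$ negative eigenvalues for $k$ just below $k_0$, and none for $k$ just above. $\square$

## 5. The divergent trace

**Proposition 5.1.** *There is a real constant $\beta$ such that*
$$\operatorname{tr}\Pi_N(W+W^*)=-\frac{|\Omega|}\pi\log N+\beta+o(1).$$

**Proof.** Let $\omega=\mathcal F^{-1}W\mathcal F$ and $m=\mathcal F^*W\mathcal F$. We use subscripts $\pm$ for the blocks with positive and negative indices, and write $L_n=\sum_{i=1}^n1/i$, with $L_n=0$ for $n\le0$.

*Step 1: Reduction to $m_{++}$.* Let $f\in\mathcal A$, and let $h$ be the harmonic extension of $\gamma(\bar zIf)$. The space $\bar\partial H_0^1(\Omega)$ is orthogonal in $L^2(\Omega)$ to the antiholomorphic functions. Hence $\bar\partial h$ is the orthogonal projection of $\bar\partial(\bar zIf)=If$ onto them. The map $f\mapsto If$ from $\mathcal A$ to $L^2$ is a product of two Hilbert–Schmidt maps. The norm $\|\bar\partial h\|_{L^2}$ is equivalent to the $\ell^2$ norm of the coefficients of $h$ along $f_{-1},f_{-2},\dots$. Thus $\omega_{-+}\in\mathfrak S_1$.

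From $m=\mathcal F^*\mathcal F\omega$ we get $m_{++}=\omega_{++}+g^*\omega_{-+}$. Using complex conjugation for the negative indices, we conclude that
$$\omega=m_{++}\oplus0\oplus\overline{m_{++}}+\text{trace class}.\tag{5.1}$$

*Step 2: A formula for $m_{++}$.* Recall that $\hat z(1)=c$ and $\hat z(-j)=b_j$. By Lemma 2.2 and Parseval's identity, $m_{++}=-\frac14\mathsf K\mathsf J$, where for $l,n\ge1$ and $p\in\mathbf Z$,
$$\mathsf K_{lp}=\sqrt{l/[p]}\ \overline{\hat z(p-l)},\qquad\mathsf J_{pn}=\langle f_p,If_n\rangle .$$
The matrix $\mathsf J$ is Hilbert–Schmidt because $I$ is. The derivative of $(IF_n)\circ\Psi$ is $w^n\Psi'(w)+\mathcal O(1/w)$. Comparing coefficients gives
$$\mathsf J_{pn}=\frac{(p-n)\,\hat z(p-n)}{\sqrt{pn}}\qquad(p\ge1).\tag{5.2}$$
This vanishes for $p>n+1$. Summing the squares of the entries with $1\le p<n$, we find
$$\sum_{j\ge1}jL_j|b_j|^2=\sum_{j,p\ge1}\frac{j^2|b_j|^2}{p(p+j)}\le\|\mathsf J\|_2^2<\infty.\tag{5.3}$$

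Let $\mathsf K^{(N)}$ be the part of $\mathsf K$ with $l>N$ and $p\le N+1$. For each value of $j=l-p\ge0$ there are $j+1$ consecutive values of $p$, and $l/[p]\le1+j/[p]$. Hence, for all $N\ge0$,
$$\|\mathsf K^{(N)}\|_2^2\le\sum_{j\ge0}(1+2j+2jL_j)|b_j|^2<\infty.\tag{5.4}$$

*Step 3: Change of projection.* We have $(1-P_N)m_{++}P_N=-\frac14\mathsf K^{(N)}\mathsf JP_N$. For each $R$,
$$\|\mathsf K^{(N)}\mathsf J\|_1\le\|\mathsf K^{(N)}P_R\|_2\|\mathsf J\|_2+\|\mathsf K^{(N)}\|_2\|(1-P_R)\mathsf J\|_2 .$$
The first term tends to 0 as $N\to\infty$, since the columns of $\mathsf K$ are in $\ell^2$. By (5.4), the second is uniformly small for large $R$. Together with (5.1), this shows $\|(1-P_N)\omega P_N\|_1\to0$.

The projections $\Pi_N'=\mathcal F^{-1}\Pi_N\mathcal F$ are uniformly bounded and have the same range as $P_N$. Therefore
$$\operatorname{tr}\Pi_NW-\operatorname{tr}P_N\omega=\operatorname{tr}\big(\Pi_N'(1-P_N)\omega P_N\big)\longrightarrow0 .$$
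By (5.1), $\operatorname{tr}\Pi_NW=2\operatorname{Re}\sum_{n=1}^Nm_{nn}+\text{const}+o(1)$.

*Step 4: The diagonal.* By (5.2),
$$-4m_{nn}=\frac{c^2}{n+1}-\sum_{j=1}^{n-1}\frac{j|b_j|^2}{n-j}+\sum_{p\le0}\mathsf K_{np}\mathsf J_{pn}.$$
The last term is summable in $n$, because $\mathsf K^{(0)}$ and $\mathsf J$ are Hilbert–Schmidt. The first two terms, summed over $n\le N$, give
$$c^2(L_{N+1}-1)-\sum_jj|b_j|^2L_{N-j}.$$
Since $0\le L_N-L_{N-j}\le L_j$, Eq.(5.3) and dominated convergence allow us to replace $L_{N-j}$ by $L_N$, with error $o(1)$. The area theorem says that $c^2-\sum_jj|b_j|^2=|\Omega|/\pi$. Thus $\operatorname{tr}\Pi_NW=-\frac{|\Omega|}{2\pi}\log N+\text{const}+o(1)$. $\square$

## 6. Proof of the Main Theorem

Let $\mathsf d$ be the diagonal matrix with entries $d_n=\sqrt{[n]}\,(kc/2)^{|n|}/|n|!$. Then $\pi d_{\pm n}^2=\tau_n$ for $n\ge1$. Expanding $z^n=\sum_{l=0}^n\widehat{z^n}(l)F_l$, we obtain
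$$Z_k=\mathcal F\,\mathsf d\,\mathsf C,\qquad 
\mathsf C_{n-j,n}=\Big(\frac{kc}2\Big)^j\frac{(n-j)!}{n!}\,\alpha_{n,j}\quad(0\le j\le n),\tag{6.1}$$
where $\alpha_{n,j}$ is the coefficient of $w^{-j}$ in $(\Psi(w)/cw)^n$. The entry $\mathsf C_{j-n,-n}$ is given by the same formula with $\bar\alpha_{n,j}$, and all other entries vanish. In particular, $\mathsf C$ is triangular with respect to $|n|$, with unit diagonal.

**Proof of the second part of the Main Theorem.** The operator $Z_k$ maps $\operatorname{Ran}P_N$ onto $\mathcal P_N$. So (4.1), (6.1) and Lemma 2.2 give
$$\det\mathbf T_{k,N}=\pi\det(1-g_N^*g_N)\prod_{n=1}^N\tau_n^2\;\cdot\det\big(\Pi_N\mathbf B_k|_{\mathcal P_N}\big).\tag{6.2}$$
Eq.(1.3) now follows from (2.5) and Propositions 4.1 and 5.1. The claim about $\zeta_{\rm out}$ was proved in Lemma 4.2. $\square$

To pass from the truncated determinant to the true phases we need two lemmas. From now on, the subscripts 1 and 2 refer to the blocks $|n|\le N$ and $|n|>N$. All estimates are locally uniform in $k$.

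**Lemma 6.1.** *The operator $\mathsf C$ is bounded and invertible, and the $\mathsf C_{11}^{-1}$ are uniformly bounded. The operators $Y_N=\mathsf C_{11}^{-1}\mathsf C_{12}$ are bounded in $\mathfrak S_2$, and $\det(1+Y_NY_N^*)\to e^{|kb_0|^2/2}$.*

**Proof.** Use Cauchy's estimate on $|w|=n/j$, where $|\Psi(w)/cw|\le1+Cj/n$, together with $n!/(n-j)!\ge(n/e)^j$. This gives
$$|\mathsf C_{n-j,n}|\le(C/j)^j\qquad(1\le j\le n).$$
For fixed $j$ and $n\to\infty$, this entry tends to $a^j/j!$, with $a=kb_0/2$. For negative indices, $b_0$ is replaced by $\bar b_0$. Hence $\mathsf C$ differs by a compact operator from a direct sum $\mathsf C^\infty$ of two triangular Toeplitz operators and the number 1. These Toeplitz operators are exponentials of a shift, so they are invertible, and $\mathsf C$ has index 0. Its range contains all finitely supported sequences, so it is invertible. By triangularity, $\mathsf C_{11}^{-1}$ is a restriction of $\mathsf C^{-1}$.

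Define $Y_N^\infty$ from $\mathsf C^\infty$ in the same way. Then
$$Y_N-Y_N^\infty=\mathsf C_{11}^{-1}\big[(\mathsf C-\mathsf C^\infty)_{12}-(\mathsf C-\mathsf C^\infty)_{11}Y_N^\infty\big].$$
The first term in the bracket tends to 0 in $\mathfrak S_2$ by dominated convergence. So does the second, since $\mathsf C-\mathsf C^\infty$ is compact, $\|Y_N^\infty\|_2$ is bounded, and $\|P_RY_N^\infty\|_2\to0$ for fixed $R$.

It remains to treat $Y_N^\infty$. Let $\widetilde U:e_n\mapsto e_{n-1}$ be the bilateral shift, $P$ the projection onto $n\le0$, and $U$ the isometry $\widetilde U|_{\operatorname{Ran}P}$. After translating the indices by $N$, the positive block of $Y^\infty_N$ consists of the last $N$ rows of the Hilbert–Schmidt operator
$$Y=e^{-aU}Pe^{a\widetilde U}(1-P).$$
Since $\widetilde U$ is normal, $1+YY^*=e^{-aU}e^{\bar aU^*}e^{aU}e^{-\bar aU^*}$. The Pincus–Helton–Howe formula [HH] states that $\det(e^Ae^Be^{-A}e^{-B})=e^{\operatorname{tr}[A,B]}$ for bounded $A,B$ with trace class commutator. It gives $\det(1+YY^*)=e^{|a|^2}$. The negative block contributes the same factor. $\square$

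**Lemma 6.2.** *Let $B$ be invertible, with $B-1$ compact. Let $T=\pi Z_{\bar k}^*BZ_k$, with truncations $T_N$ and singular values $s_j$. Then, as $N\to\infty$,*
$$s_1\cdots s_{2N+1}=\big(e^{|kb_0|^2/2}+o(1)\big)\,|\det T_N|,\qquad s_{2N},\,s_{2N+1}\asymp|d_N|^2 .$$
*This holds uniformly for $B$ in norm-compact sets of such operators.*

**Proof.** The compressions of $B$ to $\mathcal P_N$ are uniformly invertible for large $N$, because $\Pi_N(B-1)\Pi_N\to B-1$ in norm. So $\mathsf B=\mathcal F^*B\mathcal F$ has uniformly bounded $\mathsf B_{11}^{-1}$. Block elimination gives
$$T=(1,\widetilde Y)^*\,T_N\,(1,Y)+\mathcal E,\qquad 
Y=Y_N+\mathsf C_{11}^{-1}\mathsf d_1^{-1}\mathsf B_{11}^{-1}\mathsf B_{12}\,\mathsf d_2\,\mathsf C_{22}.$$
Here $\widetilde Y$ is the same expression with $(\bar k,B^*)$ in place of $(k,B)$. The remainder $\mathcal E$ contains the Schur complement $\mathsf B_{22}-\mathsf B_{21}\mathsf B_{11}^{-1}\mathsf B_{12}$ between two factors $\mathsf d_2$.

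For large $N$ we have $\|\mathsf d_1^{-1}\|=|d_N|^{-1}$ and $\|\mathsf d_2\|_2\le C|d_{N+1}|\le C'|d_N|/N$. Consequently,
$$\|Y-Y_N\|_2=\mathcal O(1/N),\qquad\|T_N^{-1}\|\le C|d_N|^{-2},\qquad\|\mathcal E\|\le C|d_{N+1}|^2 .$$
The operator $T-\mathcal E$ has rank $2N+1$. Its non-zero singular values are at least $\|T_N^{-1}\|^{-1}$, and their product is
$$|\det T_N|\,\det(1+YY^*)^{1/2}\det(1+\widetilde Y\widetilde Y^*)^{1/2}.$$
Adding $\mathcal E$ changes each of them by a factor $1+\mathcal O(N^{-2})$, hence their product by $1+\mathcal O(1/N)$. Lemma 6.1 now gives the first claim. We have also shown that $s_{2N+1}\ge C^{-1}|d_N|^2$ and $s_{2N+2}\le C|d_{N+1}|^2$, which gives the second. $\square$

**Proof of the first part of the Main Theorem.** For $k\in\mathcal U$, the product of the $2N+1$ largest singular values of $\mathbf T_k$ is the norm of the exterior power $\bigwedge^{2N+1}\mathbf T_k$. By Lemmas 4.2 and 6.2, and Eq.(1.3),
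$$\frac{\|\bigwedge^{2N+1}\mathbf T_k\|}{|\mathcal N_N(k)|}\longrightarrow e^{|kb_0|^2/2}\left|e^{\beta k^2}\frac{D(k^2)}{\zeta_{\rm out}(k)}\right|,\tag{6.3}$$
locally uniformly on $\mathcal U$ minus the points $\sqrt{\lambda_j}$.

Let $k_0$ be one of these points and let $\eta>0$. Choose a closed disc around $k_0$, containing no other such point, on which the right side of (6.3) is less than $\eta$. For large $N$, the left side is less than $2\eta$ on the boundary circle. It is the norm of a holomorphic operator function, so the same bound holds on the disc. Thus (6.3) holds locally uniformly on all of $\mathcal U$. For real $k$ this is (1.2). $\square$

## 7. The secular equation and the criterion at one energy

**Proof of Theorem 1.1.** Since $\mathcal N_N$ has no zeros in $\mathcal U$, the statements on the number of zeros follow from (1.3) and Hurwitz's theorem. By (6.2), the zeros are those of $\det(\Pi_N\mathbf B_k|_{\mathcal P_N})$. It remains to prove (1.4).

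Choose $u_1,\dots,u_M\in\mathcal K$ such that the $\mathcal V_{\lambda_0}u_i$ are orthonormal in $L^2(\Omega)$. Put $p_i=\Pi_Nu_i$ and $r_i=u_i-p_i$. The matrix $E_N=(4\pi\langle r_i,r_j\rangle)$ has eigenvalues $\varepsilon_{N,i}^2$. Write $\varepsilon=\varepsilon_{N,1}$ and $\delta=\lambda-\lambda_0$. If $\varepsilon=0$, then $\mathcal K\subset\mathcal P_N$ and all $M$ zeros are at $k_0$. So we assume $\varepsilon>0$.

For large $N$, the space $\mathcal P_N$ is the orthogonal sum of $\operatorname{span}(p_i)$ and $\mathcal P_N'=\mathcal P_N\cap\mathcal K^\perp$. By Lemma 4.2, $\mathbf B_{k_0}$ is invertible on $\mathcal K^\perp$. The projections onto $\mathcal P_N'$ converge strongly to the projection onto $\mathcal K^\perp$. Hence the compression of $\mathbf B_k$ to $\mathcal P'_N$ is uniformly invertible for small $\delta$ and large $N$.

Both $\mathbf B_ku_i$ and $\mathbf B_k^*u_i$ are $\mathcal O(\delta)$. By compactness, both $(\mathbf B_k-1)r_i$ and $(\mathbf B_k^*-1)r_i$ are $o(\varepsilon)$. As $r_i\perp\mathcal P_N$, the off-diagonal blocks are $\mathcal O(\delta)+o(\varepsilon)$. By (4.4),
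$$4\pi\langle p_i,\mathbf B_kp_j\rangle=\delta\,\delta_{ij}+(E_N)_{ij}+\mathcal O(|\delta|^2+|\delta|\varepsilon)+o(\varepsilon^2).$$
So for $|\delta|\le2\varepsilon^2$, the Schur complement, multiplied by $4\pi$, is $\delta+E_N+o(\varepsilon^2)$.

Fix $0<\eta<1$, and consider the union of the discs of radius $\eta\varepsilon^2$ around the points $-\varepsilon_{N,i}^2$. On its boundary, $\|(\delta+E_N)^{-1}\|\le(\eta\varepsilon^2)^{-1}$. By Rouché's theorem for matrices, each component contains, for large $N$, as many zeros as centers. Since $\eta$ is arbitrary, (1.4) follows. $\square$

**Proof of Theorem 1.2.** Let $P_{\mathcal K}$ be the orthogonal projection onto $\ker\mathbf B_k$. Lemma 6.2 applies to $\mathbf B_k+P_{\mathcal K}$. A perturbation of rank $M$ shifts the indices of the singular values by at most $M$. Hence $s_{2N}=d_N^2\,N^{\mathcal O(1)}$, which gives the formula for $kc/2$.

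Since $\Gamma$ is smooth, $\Psi$ is smooth up to the unit circle, with non-vanishing derivative [P]. By (2.3), the numbers $-g_{ln}/\sqrt{ln}$ are the Fourier coefficients of the smooth function $\log\frac{\Psi(w)-\Psi(w')}{c(w-w')}$ on the torus. So $g\in\mathfrak S_2$, and $\|g\|<1$ by Lemma 2.2. Therefore $\det(1-g_N^*g_N)\asymp1$, and the first case of (1.5) follows from (1.2).

Suppose now that $k^2$ is an eigenvalue, and let $u\in\mathcal K$ be a unit vector. We first show that
$$\|u-\Pi_Ju\|=\mathcal O(J^{-\infty}).\tag{7.1}$$
If $f+\bar h$ is the harmonic extension of $u$, the equation $V_\lambda u=0$ reads
$$u=-\sum_{j\ge1}\frac{(-\lambda/4)^j}{j!}\,\gamma\big(\bar z^jI^jf+z^j\overline{I^jh}\big).$$
If $f,h\in H^s(\Omega)$ for an integer $s\ge1$, the series converges in $H^{s+1/2}(\Gamma)$, and so $f,h\in H^{s+1}(\Omega)$. Thus $f$ and $h$ are smooth on $\overline\Omega$. Their Faber coefficients are Fourier coefficients of $f\circ\Psi$ and $h\circ\Psi$, which decay rapidly. This proves (7.1).

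Let $q=2N+1$, and let $P^\perp$ be the orthogonal projection onto $u^\perp$. By Lemma 4.2, $\mathbf T_k=\pi(P^\perp Z_k)^*\mathbf B_k(P^\perp Z_k)$. With $\Sigma=Z_kZ_k^*$, this gives
$$s_1\cdots s_q\le\pi^q\,\big\|{\textstyle\bigwedge^q}\mathbf B_k\big\|\,\sup_{\mathcal L}\det\Sigma_{\mathcal L},\tag{7.2}$$
where $\Sigma_{\mathcal L}$ is the compression to a $q$-dimensional subspace $\mathcal L\perp u$. The operator $W$ maps $\mathcal H$ into $H^{3/2}(\Gamma)$, so its singular values are $\mathcal O(1/j)$. By Proposition 4.1, $\|\bigwedge^q\mathbf B_k\|\le N^C$ for large $N$.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\Sigma$. Lemma 6.2 with $B=1$ shows that
$$\sigma_{2n},\,\sigma_{2n+1}\asymp d_n^2,\qquad\pi^q\sigma_1\cdots\sigma_q\le C\,\tau_1^2\cdots\tau_N^2 .$$
Put $\eta=\sigma_q$, so that $\sum_{j\le q}\eta/\sigma_j\le C$. We apply Cramer's rule to the compression of $\Sigma+\eta$ to $\mathcal L\oplus\mathbf Cu$. The inverse of a compression of a positive operator is at most the compression of its inverse. Hence
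$$\det\Sigma_{\mathcal L}\le\prod_{j=1}^{q+1}(\sigma_j+\eta)\;\langle u,(\Sigma+\eta)^{-1}u\rangle\le C\,\sigma_1\cdots\sigma_q\;\eta\,\langle u,(\Sigma+\eta)^{-1}u\rangle .$$
Finally,
$$\eta\,\langle u,(\Sigma+\eta)^{-1}u\rangle=\min_y\big(\|u-Z_ky\|^2+\eta\|y\|^2\big).$$
Take $Z_ky=\Pi_Ju$ with $J=\lfloor N/2\rfloor$. By (6.1) and Lemma 6.1, $\|y\|\le C/d_J$. The minimum is then at most $\|u-\Pi_Ju\|^2+Cd_N^2/d_J^2$, which is $\mathcal O(N^{-\infty})$ by (7.1). Inserting these bounds in (7.2) gives $s_1\cdots s_{2N+1}=\mathcal O(N^{-\infty})\,\tau_1^2\cdots\tau_N^2$. This is the second case of (1.5). $\square$
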